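\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Substitutive continued fractions]
{A transcendence measure for substitutive continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\xi$ be a transcendental real number. For a positive integer
$d$, Mahler's exponent $w_d(\xi)$ is the supremum of the real numbers
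$w$ for which
$$
 |P(\xi)|\le H(P)^{-w}
$$
has infinitely many solutions $P\in\bZ[T]$ of degree at most $d$,
where $H(P)$ denotes the maximum norm of the coefficients of $P$. We
always have $w_d(\xi)\ge d$. The number $\xi$ is an {\it $S$-number}
if $w_d(\xi)/d$ is bounded, a {\it $T$-number} if this ratio is finite
for each $d$ but unbounded, and a {\it $U$-number} otherwise (see
Chapter 3 of \cite{Bu1}). For instance, Galochkin \cite{Ga} showed
that $\sum_k 2^{-2^k}$ is an $S$-number, and Becker conjectured the
same for each irrational number whose digits in some base are produced
by a finite automaton (see Conjecture 4.1 of \cite{AB2}).

We consider the corresponding question for continued fractions. The
basic example is
$$
 [a;b,b,a,b,a,a,b,\dots],
$$
whose partial quotients form the Thue--Morse sequence on two distinct
positive integers $a$ and $b$. Queff\'elec \cite{Qu} proved that it is
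transcendental, and Bugeaud \cite{Bu3} extended this to all
non-quadratic infinite continued fractions of linear block complexity.
Transcendence measures for such numbers were derived from the
quantitative subspace theorem in \cite{AB1} and \cite{Bu2}. By
\cite{Bu2}, they satisfy either $w_2(\xi)=\infty$ or
$$
 w_d(\xi)\le \exp\big(c(\log 3d)^5(\log\log 3d)^4\big)
 \qquad (d\ge 1).
$$
The bounds given by this method grow faster than any power of $d$, and
they leave open whether $\xi$ is an $S$-number or a $T$-number. We
settle this for the Thue--Morse continued fraction and for several
large families of continued fractions generated by substitutions.

Let $\cA$ be a finite alphabet with at least two letters, and let
$\sigma$ be a substitution on $\cA$. Its incidence matrix $\Omega$ has
as entry $(a,b)$ the number of occurrences of $b$ in $\sigma(a)$. We
assume throughout that $\sigma$ is {\it primitive}, meaning that a
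power of $\Omega$ has positive entries, and that it fixes an infinite
word $\omega$. Let $\tau$ be a morphism sending each letter to a
non-empty word of positive integers, such that
$\tau(\omega)=a_0a_1a_2\cdots$ is not eventually periodic. We put
$$
 \xi=[a_0;a_1,a_2,\dots].
$$
As $\tau(\omega)$ has linear block complexity, $\xi$ is transcendental
by \cite{Bu3}.

Let $\cM$ be the space of families $y=(y_a)_{a\in\cA}$ of complex
$2\times2$ matrices, on which $\GL_2(\bC)$ acts by simultaneous
conjugation. For a word $W=b_1\cdots b_j$, write
$y_W=y_{b_1}\cdots y_{b_j}$. The formula $\Phi(y)_a=y_{\sigma(a)}$
defines a polynomial map $\Phi\colon\cM\to\cM$ which commutes with
conjugation; it induces the trace map of $\sigma$ (see \cite{AP}). We
denote by $y(k)_a$ the product of the matrices
$\left(\begin{smallmatrix} c&1\\ 1&0\end{smallmatrix}\right)$ as $c$
runs through the word $\tau\sigma^k(a)$, so that $y(k+1)=\Phi(y(k))$.
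Our main result is the following.

\begin{theorem}
Assume that, for each polynomial $f$ on $\cM$ with integer
coefficients which is invariant under conjugation, the set
\begin{equation}\label{zeros}
 \{k\ge 0\,;\ f(y(k))=0\}
\end{equation}
is eventually periodic. Then there is a constant $c>0$ such that
$w_d(\xi)\le cd$ for all $d\ge1$. Thus $\xi$ is an $S$-number.
\end{theorem}

This bound is best possible apart from the value of $c$. The
hypothesis is a special case of the dynamical Mordell--Lang conjecture
of Ghioca and Tucker \cite{GT}, so it is expected to hold for every
$\sigma$ and $\tau$. We are not able to prove it in that generality,
and we do not treat non-primitive substitutions. We do verify it in
the cases below, where the conclusion is therefore unconditional.

\begin{corollary}
The number $\xi$ is an $S$-number in each of the following cases:
\begin{itemize}
\item[(i)] $\cA$ has two letters and $\det\Omega\neq0$;
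\item[(ii)] $\cA=\{a,b\}$ and $\sigma(b)$ is a cyclic permutation of
 $\sigma(a)$;
\item[(iii)] $\sigma$ defines an automorphism of the free group on
 $\cA$;
\item[(iv)] the partial quotients of $\xi$ are all congruent to the
 same integer $c$ modulo a prime $p$ which divides $c^2+4$ but not
 $\det\Omega$;
\item[(v)] the partial quotients of $\xi$ form the Rudin--Shapiro
 sequence on two distinct positive integers whose difference has an
 odd prime factor.
\end{itemize}
In particular, the Thue--Morse, period-doubling and Tribonacci
continued fractions on distinct positive integers are $S$-numbers.
\end{corollary}

For example, (iv) applies to any primitive substitution with odd
determinant when the partial quotients are even.

The theorem is proved in Section 3. As in Mahler's method (see
\cite{Ni}), we construct an auxiliary polynomial, evaluate it along an
orbit, and conclude with a resultant. Here the orbit lies on a variety
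of possibly large dimension, and the main difficulty is to get an
order of smallness proportional to the degree of the auxiliary
polynomial, as one would on a curve. We achieve this by showing that,
at every place of the function field, a long product $y_W$ is
controlled by its trace alone. The corollary is proved in Section 4.


\section{Preliminaries}

We write $\|\ \|$ for the largest absolute value of the entries of a
matrix or of a family of matrices, and $|W|$ for the length of a word
$W$. Let $\rho>1$ be the Perron eigenvalue of $\Omega$. Since
$|\tau\sigma^k(a)|\asymp\rho^k$ for each letter $a$, there are
constants $c_1,c_2>0$ such that
\begin{equation}\label{size}
 c_1\rho^k|W|\le\log\|y(k)_W\|\le c_2\rho^k|W|
\end{equation}
for all words $W$ and all large $k$. A subset of $\cM$ is called {\it
stable} if it is invariant under conjugation. The first lemma puts the
hypothesis of the theorem in geometric form.

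\begin{lemma}\label{variety}
Under the hypothesis of the theorem, there exist an arithmetic
progression $K=\{k_0,k_0+r,k_0+2r,\dots\}$ with $r\ge1$ and a stable
irreducible closed subvariety $Y$ of $\cM$, defined over $\bQ$ and of
dimension $g\ge1$, such that:
\begin{itemize}
\item $y(k)\in Y$ for each $k\in K$, and each $\det y_a$ is constant
 on $Y$, equal to $\pm1$;
\item a stable closed set which does not contain $Y$ contains $y(k)$
 for only finitely many $k\in K$;
\item a stable constructible set which contains $y(k)$ for infinitely
 many $k\in K$ contains it for all large $k\in K$.
\end{itemize}
\end{lemma}

\begin{proof}
The fixed points of $y(k)_a$ on $\bP^1(\bC)$ are two conjugate real
quadratic numbers, one of which is positive. If, for some $k$, these
matrices had a common fixed point, they would thus have a common
positive quadratic fixed point $\theta$. This is impossible, because
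$y(k)_W\cdot\theta$ tends to $\xi$ as $W$ runs through the prefixes of
$\omega$. So the matrices $y(k)_a$ have no common eigenvector.

The ring of invariant polynomials on $\cM$ is generated by finitely
many of the functions $\tr y_W$ (see \cite{Pr}). Let
$\pi\colon\cM\to\bC^N$ be the map which they define. An irreducible
representation is determined by its character, so the fiber of $\pi$
through $y(k)$ is a single conjugacy class. Hence, if $Z$ is stable
and constructible, $y(k)$ lies in $Z$ if and only if the integer point
$\pi(y(k))$ lies in the constructible set $\pi(Z)$. At integer points,
the vanishing of a complex polynomial amounts to that of finitely many
integer polynomials. It follows that $\{k\,;\ y(k)\in Z\}$ is
eventually periodic.

For an infinite arithmetic progression $K$, let $Y$ be the Zariski
closure of the union of the conjugacy classes of the $y(k)$ with
$k\in K$. Choose $K$ so that $Y$ is minimal. Then $Y$ is stable and
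has positive dimension. It is defined over $\bQ$ since its rational
points are dense. A proper stable closed subset of $Y$ contains $y(k)$
for only finitely many $k\in K$, for otherwise it would contain $y(k)$
along a whole subprogression, against minimality. As $\GL_2(\bC)$ is
connected, the components of $Y$ are stable, and so $Y$ is
irreducible. This gives the first two assertions. The third follows
because, if $Z$ is stable and constructible, one of $Y\cap Z$ and
$Y\setminus Z$ is not dense in $Y$.
\end{proof}

The next lemma is the key estimate. It is a non-archimedean relative
of the avalanche principle of Goldstein and Schlag \cite{GS} and of
Lenz's results on uniform cocycles over subshifts \cite{Le}. It is
essential for us that the word $W$ does not depend on the absolute
value.

\begin{lemma}\label{trace}
For each $\epsilon>0$, there are arbitrarily long prefixes $W$ of
$\omega$ with the following property. For any field with a discrete
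non-archimedean absolute value, and any family $y$ of $2\times2$
matrices over this field with $|\det y_a|=1$ for all $a\in\cA$, we
have
$$
 \|y_W\|\le\max\{1,|\tr y_W|\}\,\|y\|^{\epsilon|W|}.
$$
\end{lemma}

\begin{proof}
A Perron eigenvector of $\Omega$ gives an additive function $\ell$ on
words with $\ell(\sigma(U))=\rho\,\ell(U)$ and
$0<\lambda\le\ell(a)\le1$ for each letter $a$, where $\lambda$ is a
constant. Call a word of two letters {\it admissible} if it occurs in
$\omega$. By primitivity, there is an integer $\nu\ge1$ such that each
$\sigma^\nu(a)$ contains all admissible words. There is also a
non-empty prefix $V$ of $\omega$ which is followed in $\omega$ by the
first letter of $\omega$. Each $\sigma^j(V)$ has the same property, so
all factors of length two of $\sigma^j(VV)$ are admissible. Put
$\delta=\epsilon\lambda/(3\rho^\nu)$, choose an integer
$I>1/(\lambda\delta)$, and let $W=\sigma^J(V)$, where $J\ge\nu I$ is
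so large that $|W|\ge\rho^{\nu I}$.

Let $y$ be as in the statement. Then $\|y_U\|\ge1$ for any word $U$,
and we may assume that $\|y\|>1$. Put
$$
 N(U)=\frac{\log\|y_U\|}{\log\|y\|}
 \quad\text{and}\quad
 \mu_j=\max_{a\in\cA}\frac{N(\sigma^j(a))}{\ell(\sigma^j(a))}.
$$
As $N$ is subadditive, we have
$N(\sigma^j(U))\le\mu_j\ell(\sigma^j(U))$ for each $U$, and so
$1/\lambda\ge\mu_0\ge\mu_1\ge\cdots\ge0$. If $\mu_{\nu I}\le\epsilon$,
then $N(W)\le\epsilon|W|$ and we are done. Otherwise, by the choice of
$I$, there is an index $j<\nu I$ with
$$
 \mu_j>\epsilon \quad\text{and}\quad \mu_{j+\nu}\ge\mu_j-\delta.
$$
The function $e(U)=\mu_j\ell(\sigma^j(U))-N(\sigma^j(U))$ is
non-negative and superadditive. For a letter $a$ which realizes
$\mu_{j+\nu}$, we have $e(\sigma^\nu(a))\le\Delta$, where
$\Delta=\delta\rho^{j+\nu}=\epsilon\lambda\rho^j/3$. Therefore
$e(b)\le\Delta$ for each letter $b$, and $e(bc)\le\Delta$ for each
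admissible word $bc$. This yields
\begin{equation}\label{overlap}
 N(\sigma^j(b))>2\Delta,\qquad
 N(\sigma^j(b))+N(\sigma^j(c))-N(\sigma^j(bc))\le\Delta.
\end{equation}

After scaling the metric, $N(U)$ is the distance between the standard
vertex $o$ and $y_Uo$ in the Bruhat--Tits tree of the field (see
Chapter II of \cite{Se}). Write $WW=B_1\cdots B_{2t}$, where the $B_i$
are the images under $\sigma^j$ of the letters of $\sigma^{J-j}(VV)$,
and join the successive vertices $y_{B_1\cdots B_i}o$ by geodesic
segments. By \eqref{overlap}, each segment has length greater than
$2\Delta$, and two consecutive segments overlap in a length at most
$\Delta/2$. Deleting these overlaps thus leaves a path without
backtracking, that is, a geodesic. The same applies to each of the two
halves of the path, and so
$$
 2N(W)-N(WW)=N(B_t)+N(B_{t+1})-N(B_tB_{t+1})\le\Delta.
$$
On the other hand, the Cayley--Hamilton theorem gives
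$$
 \|y_W^2\|\le\max\{1,|\tr y_W|\}\,\|y_W\|.
$$
The conclusion follows since $\Delta\le\epsilon|W|$.
\end{proof}

We can now construct the auxiliary polynomial. By a {\it form of type}
$(D,n)$, we mean a polynomial $F(y;x)$ on $\cM\times\bC^2$ with
integer coefficients, of degree at most $D$ in $y$ and homogeneous of
degree $n$ in the column vector $x$. Let $e_1$ be the first vector of
the standard basis of $\bC^2$.

\begin{lemma}\label{auxiliary}
Let $Y$ be as in Lemma \ref{variety}. There is an integer $\kappa\ge1$
with the following property. For each integer $m\ge1$, there exist an
integer $D\ge1$, a prefix $W$ of $\omega$ with $|W|\ge mD$, a constant
$C>0$ and a form $F$ of type $(D,n)$ with $n=\kappa m$, not
identically zero on $Y\times\bC^2$, such that
$$
 |F(y;y_We_1)|\le C\,\|y\|^{2D}\,|\tr y_W|^{n-1}
$$
for all complex points $y$ of $Y$ with $|\tr y_W|\ge1$.
\end{lemma}

\begin{proof}
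Put $c_3=2^g(g+1)\deg Y+g$ and $\kappa=2c_3\,g!$. Apply Lemma
\ref{trace} with $\epsilon=1/(2mn)$ to get a prefix $W$ with
$|W|\ge m$, and put $D=\lfloor|W|/m\rfloor$. Then
$$
 mD\le|W|\le2mD \quad\text{and}\quad n\epsilon|W|\le D.
$$
View $Q=\tr y_W$ as a function on $Y$, and let $\widetilde Y$ be the
normalization of the closure of its graph in
$\bP^{4|\cA|}\times\bP^1$. This is a projective variety over $\bQ$,
birational to $Y$. Let $E_1$ and $E_2$ be the pull-backs of the
hyperplanes at infinity of the two factors. Each prime divisor
$\Gamma$ of $\widetilde Y$ defines an absolute value
$|f|_\Gamma=\exp(-\ord_\Gamma f)$ on $\bQ(Y)$. Its multiplicities in
$E_1$ and $E_2$ are $\log\|y\|_\Gamma$ and $\log\max\{1,|Q|_\Gamma\}$
respectively. In particular, we have $E_2\le|W|E_1$. For an integer
$t\ge1$, the space $\cL(t)=H^0(\widetilde Y,2DE_1+tE_2)$ consists of
the $f\in\bQ(Y)$ with
$$
 |f|_\Gamma\le\|y\|_\Gamma^{2D}\max\{1,|Q|_\Gamma\}^t
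 \quad\text{for all }\Gamma.
$$

We claim that its dimension $h(t)$ is at most $c_3mtD^g$. The linear
system of $2DE_1+tE_2$ has no base point, and it maps $\widetilde Y$
birationally onto a variety of dimension $g$ in $\bP^{h(t)-1}$ which
lies in no hyperplane. Such a variety has degree at least $h(t)-g$
(see Corollary 18.12 of \cite{Har}). Since $E_2^2=0$, since $E_1$ is
nef and since $E_1^g=\deg Y$, we get
\begin{align*}
 h(t)-g\le(2DE_1+tE_2)^g
 &=(2D)^gE_1^g+gt(2D)^{g-1}E_1^{g-1}E_2\\
 &\le(2D)^g(1+gtm)\deg Y,
\end{align*}
which proves the claim. Consequently there is an integer $t$ with
$n<t\le2n$ and
$$
 h(t)-h(t-1)\le h(2n)/n\le2c_3mD^g.
$$

If $F$ is any form of type $(D,n)$, Lemma \ref{trace} gives
$$
 |F(y;y_We_1)|_\Gamma\le\|y\|_\Gamma^D\|y_W\|_\Gamma^n
 \le\|y\|_\Gamma^{2D}\max\{1,|Q|_\Gamma\}^n
$$
for all $\Gamma$, so that $f=Q^{t-n}F(y;y_We_1)$ belongs to $\cL(t)$.
As $g$ of the coordinates are algebraically independent on $Y$, the
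restrictions of these forms to $Y\times\bC^2$ span over $\bQ$ a space
of dimension at least
$$
 (n+1)\binom{D+g}{g}>\frac{nD^g}{g!}=2c_3mD^g.
$$
We may therefore choose $F$, non-zero on $Y\times\bC^2$, so that
$f\in\cL(t-1)$. Then $f$ is a global section of the pull-back of
$\mathcal O(2D,t-1)$, and its norm for the standard metric is bounded
on the compact space $\widetilde Y(\bC)$. Since $\|y\|\ge1/\sqrt2$ on
$Y$, this means that
$$
 |f(y)|\le C\|y\|^{2D}\max\{1,|Q(y)|\}^{t-1}
$$
at all complex points of $Y$, for some $C>0$. It remains to divide by
$|Q(y)|^{t-n}$.
\end{proof}

For a form $F$ and a matrix $\gamma\in\GL_2(\bC)$, put
$F^\gamma(y;x)=F(\gamma^{-1}y\gamma;\gamma^{-1}x)$. Let
$R(y)\subseteq\bP^1(\bC)=\bC\cup\{\infty\}$ be the set of common zeros
of the binary forms $F^\gamma(y;\cdot)$, as $\gamma$ varies. It
satisfies $R(\gamma y\gamma^{-1})=\gamma R(y)$. The invertible
matrices with positive integer entries are Zariski dense in
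$\GL_2(\bC)$, and the $F^\gamma$ span a space of finite dimension.
Hence there is a finite set $\Sigma$ of such matrices for which the
$F^\gamma$ with $\gamma\in\Sigma$ already define $R(y)$ for all $y$.
We write $R_k=R(y(k))$. These sets satisfy the following zero
estimate.

\begin{lemma}\label{zero:estimate}
In the notation of Lemma \ref{variety}, let $F$ be a form of type
$(D,n)$ which is not identically zero on $Y\times\bC^2$, and let $d$
and $J$ be positive integers with $(J+1)d>n$. If $k_1$ is sufficiently
large, then only finitely many algebraic numbers of degree $d$ belong
to
$$
 \bigcup_{k\in K,\ k\ge k_1}
 \big(R_k\cap R_{k+r}\cap\dots\cap R_{k+Jr}\big).
$$
\end{lemma}

\begin{proof}
The set of $y$ with $R(y)=\bP^1(\bC)$ is closed and stable, and does
not contain $Y$. So we may choose $k_1$ such that $R_k$ has at most
$n$ elements for each $k\in K$ with $k\ge k_1$. In particular, at most
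$n$ numbers lie in $R_k$ for all large $k\in K$. Put
$$
 S(y)=\bigcap_{i=0}^{J}R(\Phi^{ir}(y))
      \ \setminus\ R(\Phi^{(J+1)r}(y))
 \quad\text{and}\quad S_k=S(y(k)).
$$
If the conclusion fails, then infinitely many algebraic numbers of
degree $d$ lie in the union of the finite sets $S_k$ with $k\in K$ and
$k\ge k_1$. When $S_k$ contains an algebraic number, it contains all
its conjugates. Thus $S_k$ has at least $d$ elements for infinitely
many $k\in K$.

The set of $y$ for which $S(y)$ has at least $d$ elements is stable,
and it is constructible by Chevalley's theorem. By Lemma
\ref{variety}, it contains $y(k)$ for all large $k\in K$. But, for
$0\le i<j\le J$, the set $R_{k+(i+J+1)r}$ contains $S_{k+jr}$ and does
not meet $S_{k+ir}$. So $S_k,S_{k+r},\dots,S_{k+Jr}$ are pairwise
disjoint subsets of $R_{k+Jr}$. For large $k\in K$, this gives
$(J+1)d\le n$, a contradiction.
\end{proof}

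The last lemma is needed only for the corollary. It is a form of the
$p$-adic method of Bell, Ghioca and Tucker \cite{BGT}.

\begin{lemma}\label{padic}
Let $\Psi\colon\bZ^N\to\bZ^N$ be given by polynomials with integer
coefficients, let $z(k+1)=\Psi(z(k))$ be an orbit, and let $p$ be a
prime. Assume that the Jacobian matrix of $\Psi$ at $z(k)$ is
invertible modulo $p$ for all large $k$. Then, for any integer
polynomial $f$, the set of $k$ with $f(z(k))=0$ is eventually
periodic.
\end{lemma}

\begin{proof}
The orbit is eventually periodic modulo $p^4$. For a suitable multiple
$r$ of the period and any large $k$, the Jacobian matrix of $\Psi^r$
at $z(k)$ is the identity modulo $p^2$. Then the polynomial map
$$
 \Theta(x)=p^{-2}\big(\Psi^r(z(k)+p^2x)-z(k)\big)
$$
has integer coefficients and is congruent to $x$ modulo $p^2$. By
Theorem 1 of \cite{Po}, such a congruence implies that $\Theta^i(0)$
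is given by power series in $i$ which converge on $\bZ_p$. The same
then holds for $f(z(k+ri))$, which therefore vanishes for all $i\ge0$
or for only finitely many $i$.
\end{proof}


\section{Proof of the theorem}

Let $K$, $r$ and $Y$ be as in Lemma \ref{variety}, let $\kappa$ be as
in Lemma \ref{auxiliary}, and put $c_4=\lceil5c_2/c_1\rceil$ and
$J=\kappa c_4$. Fix an integer $d\ge1$. We will show that each
algebraic number $\alpha$ of degree $d$ and of sufficiently large
height satisfies
\begin{equation}\label{goal}
 |\xi-\alpha|\gg H(\alpha)^{-c_5d},
 \qquad c_5=J\big(1+\rho^{(J+1)r}\big),
\end{equation}
where $H(\alpha)$ is the height of its minimal polynomial over $\bZ$.
The constants implied by $\ll$ and $\gg$ may depend on $d$, but not on
$\alpha$ or $k$, while $c_5$ does not depend on $d$. Applied in each
degree up to $d$, this shows that Koksma's exponent $w_d^*(\xi)$ is at
most $c_5d$. The theorem then follows from Wirsing's inequality
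$w_d(\xi)\le w_d^*(\xi)+d-1$ (see Chapter 3 of \cite{Bu1}).

Apply Lemma \ref{auxiliary} with $m=c_4d$, so that $n=Jd$. Let $D$,
$W$ and $F$ be the resulting data, and let $\Sigma$ and $R_k$ be
attached to $F$ as above. Choose a common denominator $N$ for the
coefficients of the $F^\gamma$ with $\gamma\in\Sigma$. For these
$\gamma$ and for large $k\in K$, put
$$
 P_{\gamma,k}(T)=N\,F^\gamma\big(y(k);(T,1)\big)\in\bZ[T]
 \quad\text{and}\quad
 X_k=\exp(c_2D\rho^k).
$$
These polynomials have degree at most $n$, and we claim that
\begin{equation}\label{small}
 H(P_{\gamma,k})\ll X_k,\qquad |P_{\gamma,k}(\xi)|\ll X_k^{-3d}.
\end{equation}
The first estimate follows from \eqref{size}. For the second, note
that $\tau\sigma^k(W)$ is a prefix of $\tau(\omega)$, so that the
columns of $y(k)_W$ represent two consecutive convergents of $\xi$.
The vector $(p,q)=y(k)_W\gamma e_1$ is a combination of these columns
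with fixed positive coefficients. Hence
$$
 q\asymp\|y(k)_W\|\asymp\tr y(k)_W
 \quad\text{and}\quad
 |\xi-p/q|\ll1/q.
$$
Moreover, \eqref{size} gives $q\gg\exp(c_1\rho^kmD)\ge X_k^{5d}$. By
Lemma \ref{auxiliary}, applied to the point $\gamma^{-1}y(k)\gamma$ of
$Y$, we have
$$
 q^n|P_{\gamma,k}(p/q)|\ll X_k^2q^{n-1}.
$$
Thus $|P_{\gamma,k}(\xi)|\ll X_k^2/q\ll X_k^{-3d}$, as claimed.

Now let $\alpha$ be an algebraic number of degree $d$ and of large
height, with minimal polynomial $A\in\bZ[T]$. We may assume that
$|\xi-\alpha|\le1$. Let $k'$ be the smallest element of $K$ with
$X_{k'}^d\ge H(\alpha)^n$. It tends to infinity with $H(\alpha)$. By
Lemma \ref{zero:estimate}, there is an index $k$ among
$k',k'+r,\dots,k'+Jr$ such that $\alpha\notin R_k$. By the choice of
$k'$, we have
\begin{equation}\label{window}
 H(\alpha)^n\le X_k^d\le H(\alpha)^{n\rho^{(J+1)r}}.
\end{equation}
Choose $\gamma\in\Sigma$ such that $P=P_{\gamma,k}$ does not vanish at
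$\alpha$. Since $A$ is irreducible, $\Res(A,P)$ is a non-zero integer.
Expanding it as a product over the roots of $A$ and using
\eqref{small}, we find
\begin{align*}
 1\le|\Res(A,P)|
 &\ll H(\alpha)^nH(P)^{d-1}|P(\alpha)|\\
 &\ll H(\alpha)^nX_k^d\big(X_k^{-3d}+|\xi-\alpha|\big).
\end{align*}
By \eqref{window}, the term $H(\alpha)^nX_k^{-2d}$ is at most
$H(\alpha)^{-n}$, and so it tends to $0$. For $H(\alpha)$ large
enough, we conclude that
$$
 |\xi-\alpha|\gg H(\alpha)^{-n}X_k^{-d}\ge H(\alpha)^{-c_5d},
$$
which is \eqref{goal}.


\section{Proof of the corollary}

We have to check that the sets \eqref{zeros} are eventually periodic.
We use asymptotic expansions in cases (i) and (ii), and Lemma
\ref{padic} in the other cases.

\medskip
{\it Cases} (i) {\it and} (ii). Write $\cA=\{a,b\}$. As $\omega$ is
not periodic, $\sigma(a)$ and $\sigma(b)$ are not powers of the same
word, and so their periodic extensions differ. As long as these two
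words begin with the same letter, move that letter to the end of both.
After finitely many steps, we get a substitution $\sigma_1$ whose two
images have distinct first letters. Rotating these images in the
opposite direction, we get a substitution $\sigma_2$ whose two images
have distinct last letters, and a word $Z$ with
$Z\sigma_1(c)=\sigma_2(c)Z$ for $c\in\cA$. Both substitutions have
incidence matrix $\Omega$. Starting from $A(0)=B(0)=y(0)$ and
$C(0)=I$, define
$$
 A(k+1)_c=A(k)_{\sigma_1(c)},\quad
 B(k+1)_c=B(k)_{\sigma_2(c)},\quad
 C(k+1)=C(k)A(k)_Z.
$$
By induction, $A(k)$ is conjugate to $y(k)$, and
\begin{equation}\label{conjugacy}
 C(k)A(k)_c=B(k)_cC(k),\qquad C(k+1)=B(k)_ZC(k).
\end{equation}
We work with the list of five matrices $A_a,A_b,B_a,B_b,C$. If $Z$ is
empty, then $A=B$, and we omit $C$ and all relations involving it. The
determinants of these matrices are $\pm1$ and are eventually periodic
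in $k$. Let $r$ be an even multiple of their periods, and restrict $k$
to the large elements of one residue class modulo $r$. It suffices to
show that, for any integer polynomial $f$, the sequence $f(A(k))$ then
has a limit in $[-\infty,\infty]$. Indeed, as it consists of integers,
it is then eventually zero or eventually non-zero.

Write each matrix $M$ of the list, and each product of such matrices,
as
$$
 M=p_M\begin{pmatrix}1&v_M\\ u_M&u_Mv_M+t_M\det M\end{pmatrix},
 \qquad t_M=p_M^{-2}.
$$
We have $0\le u_M,v_M\le1$, and $\log p_M\asymp\rho^k$ for each $M$ in
the list. Choose $\eta>0$ such that $t_M\le\exp(-\eta\rho^k)$ for
these $M$, and let $x(k)$ be the vector of all their coordinates
$u_M,v_M,t_M$. Call a sequence {\it regular} if it has the form
$G(x(k))$, with $G$ real analytic near the compact set where all
$u_M,v_M$ lie in $[0,1]$ and all $t_M$ vanish. Call it {\it small} if
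it is a linear combination of the $t_M$ with regular coefficients.

Let $M=M_1\cdots M_j$ be a fixed product of matrices of the list. The
entries of $M/\prod p_{M_i}$ are polynomials in $x(k)$. If we set the
$t_{M_i}$ equal to $0$, this matrix becomes
$$
 \prod_{i<j}(1+v_{M_i}u_{M_{i+1}})
 \begin{pmatrix}1&v_{M_j}\\ u_{M_1}&u_{M_1}v_{M_j}\end{pmatrix}.
$$
Therefore $u_M-u_{M_1}$ and $v_M-v_{M_j}$ are small, while
$\log p_M-\sum\log p_{M_i}$ is regular. As $r$ is even,
$\sigma_1^r(c)$ begins with $c$ and $\sigma_2^r(c)$ ends with $c$.
Together with \eqref{conjugacy}, this shows that the sequences
\begin{equation}\label{differences}
\begin{aligned}
 &u_M(k+r)-u_M(k)&&(M=A_a,A_b,C),\\
 &v_M(k+r)-v_M(k)&&(M=B_a,B_b,C),\\
 &u_{B_c}-u_C,\quad v_{A_c}-v_C&&(c=a,b)
\end{aligned}
\end{equation}
are small, and that $\log p_{B_c}-\log p_{A_c}$ is regular. In
particular, $x(k)$ and all regular sequences converge, with an error
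$O(\exp(-\eta\rho^k))$.

In case (i), let $\Lambda(k)$ be the column vector with entries
$\log p_{A_a}$, $\log p_{A_b}$ and $\log p_C$. In case (ii), the
matrices $A_a$ and $A_b$ have the same trace for $k\ge1$, so that
$\log p_{A_b}-\log p_{A_a}$ is regular, and we omit the second entry.
In both cases, we get
$$
 \Lambda(k+r)=L\Lambda(k)+\beta+\phi(k),
$$
where $\beta$ is constant, where $\phi$ has regular entries tending to
$0$, and where $L$ is block triangular. The diagonal blocks of $L$ are
$\Omega^r$ and $1$ in case (i), and $\rho^r$ and $1$ in case (ii). In
case (i), the two eigenvalues of $\Omega$ are real and non-zero. So
all eigenvalues of $L$ are positive. The vector
$$
 S(k)=\Lambda(k)+\sum_{j\ge0}L^{-j-1}\phi(k+jr)
$$
satisfies $S(k+r)=LS(k)+\beta$. Its entries thus belong to the space
$\mathcal E$ of real linear combinations of the functions
$k^i\lambda^k$ with $i\ge0$ and $\lambda>0$. For each $M$ in the list,
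we obtain
$$
 p_M=\exp(S_M+\epsilon_M),\qquad S_M\in\mathcal E,
$$
where $\epsilon_M$ is the sum of an entry of $\Lambda-S$ and of a
regular sequence tending to $0$. In particular,
$\epsilon_M=O(\exp(-\eta\rho^k))$.

Let $\cH$ be the ring of real linear combinations of the functions
$\exp(E)$ with $E\in\mathcal E$. It is invariant under $k\mapsto k+r$.
Say that a sequence is {\it known to order} $N$ if it differs from an
element of $\cH$ by $O(\exp(-N\rho^k))$. The bounded sequences known
to order $N$ form a ring. The vector $x(k)$ is known to order $\eta$.
Assume that it is known to some order $N$. By Taylor's formula at the
limit of $x(k)$, so is each regular sequence. So are the $\epsilon_M$,
because a sufficiently remote tail of the series defining $S$ is
$O(\exp(-N\rho^k))$, and hence so are the $\exp(\pm\epsilon_M)$. Since
$$
 t_M=\exp(-2S_M)\exp(-2\epsilon_M),
$$
where the first factor lies in $\cH$ and is $O(\exp(-\eta\rho^k))$,
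each small sequence is known to order $N+\eta$. Summing the first two
lines of \eqref{differences} over $k,k+r,k+2r,\dots$ and then using
the third, we deduce that $x(k)$ is known to order $N+\eta$.

Thus $x(k)$ and the $\exp(\epsilon_M)$ are known to all orders. As
$S_M=O(\rho^k)$, the same holds for any polynomial in $x(k)$ and the
$p_M$. In particular, $f(A(k))=h(k)+o(1)$ for some $h\in\cH$. By
Hardy's theorem \cite{Ha}, a real function built from $k$ and from
constants by ring operations and exponentiation is eventually
monotone. So $f(A(k))$ has a limit in $[-\infty,\infty]$, as required.

\medskip
{\it Case} (iii). The inverse of $\sigma$ in the automorphism group
defines an inverse of $\Phi$ on $\GL_2^{\cA}$, given by integer
polynomials in the entries of the $y_a$ and in the $(\det y_a)^{-1}$.
So the Jacobian matrix of $\Phi$ at $y(k)$ is invertible over $\bZ$,
and Lemma \ref{padic} applies with any prime.

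\medskip
{\it Case} (iv). Modulo $p$, each $y(k)_a$ is a power of
$M=\left(\begin{smallmatrix} c&1\\ 1&0\end{smallmatrix}\right)$. This
matrix has a double eigenvalue, so conjugation by $M$ is a unipotent
operator $z$ on the $2\times2$ matrices over $\bF_p$. Write tangent
vectors at a point $y$ in the form $(\alpha_ay_a)_{a\in\cA}$. Then the
differential of $\Phi$ at $y(k)$ is given modulo $p$ by a matrix
indexed by $\cA$ whose entries are polynomials in $z$, and whose value
at $z=1$ is $\Omega$. Putting $z$ in triangular form, we see that its
determinant is $(\det\Omega)^4\neq0$. So Lemma \ref{padic} applies.

\medskip
{\it Case} (v). We may take for $\sigma$ the substitution
$1\mapsto12$, $2\mapsto13$, $3\mapsto42$, $4\mapsto43$, with
$\tau(1)=\tau(2)$ and $\tau(3)=\tau(4)$ equal to the two given
integers. For $k\ge1$, the matrices $y(k)_i$ have determinant $1$ and
satisfy $y_4=y_3y_1^{-1}y_2$. It thus suffices to apply Lemma
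\ref{padic} to the triples $(y_1,y_2,y_3)$, which evolve under
$$
 \Psi(A,B,C)=\big(AB,\ AC,\ C\adj(A)B^2\big).
$$
Let $p$ be an odd prime dividing $\tau(1)-\tau(3)$. Modulo $p$, the
three matrices are equal to the $2^k$-th power $M$ of a fixed
invertible matrix. For large $k$, conjugation by $M$ is therefore an
operator $z$ of odd order. The differential of $\Psi$ sends
$(\alpha M,\beta M,\gamma M)$ to
$$
 \big(\alpha+z\beta,\ \ \alpha+z\gamma,\ \
 \gamma-\alpha+(\tr\alpha)I+\beta+z\beta\big)\,M^2.
$$
If this vanishes, then $\gamma=\beta$, $\alpha=-z\beta$ and
$2(1+z)\beta=(\tr\beta)I$. Taking traces gives $\tr\beta=0$. Hence
$z\beta=-\beta$, and so $\beta=0$ since $z$ has odd order. The
differential is thus invertible modulo $p$.

\medskip
Finally, the Thue--Morse substitution $a\mapsto ab$, $b\mapsto ba$
satisfies (ii), the period-doubling substitution $a\mapsto ab$,
$b\mapsto aa$ satisfies (i), and the Tribonacci substitution
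$a\mapsto ab$, $b\mapsto ac$, $c\mapsto a$ satisfies (iii).


\end{document}
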